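# Characteristic functions and Beurling–Lax–Halmos pairs without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Luo, Tsikalas and Zhou proved that, for an admissible pair of diagonal kernels, $L$ admits a characteristic function through $K$ exactly when $(K,L)$ satisfies a Beurling–Lax–Halmos (BLH) theorem. For strongly admissible pairs, this is also equivalent to an Agler decomposition of $1/K$. We remove both admissibility assumptions, reduce the problem to nilpotent matrices, and give a criterion in terms of Taylor coefficients. We prove the equivalence of the BLH property and the Agler decomposition for arbitrary kernels on arbitrary sets. We also show that every complete Pick pair is a BLH pair, and prove the converse of Shimorin's interpolation theorem without assuming diagonality or analyticity.

## 1. Introduction

### 1.1 Definitions

A *kernel* on a set $X$ is a positive semidefinite function $K$ on $X\times X$ (written $K\succeq0$) with $K(x,x)>0$ for all $x$. Its Hilbert space is $\mathcal H_K$, and $K_x=K(\cdot,x)$. Products of kernels are pointwise. For an operator-valued function $A$, we write $AA^*$ for $(x,y)\mapsto A(x)A(y)^*$. A *contractive multiplier of $\mathcal H_L$* means a contractive multiplier $\mathcal H_L\otimes\mathcal F\to\mathcal H_L\otimes\mathcal G$ for some Hilbert spaces $\mathcal F,\mathcal G$.

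Fix kernels $K,L$ on $X$. We call a closed subspace $\mathcal M\subset\mathcal H_L\otimes\mathcal E$

- *invariant* if it is invariant under $\operatorname{Mult}(\mathcal H_L)$;
- *representable* if it is the range of a partially isometric multiplier from some $\mathcal H_K\otimes\mathcal F$;
- a *test subspace* if $\dim\mathcal E<\infty$ and $\mathcal M$ is defined by finitely many conditions $\langle f(x_j),v_j\rangle=0$, where the points $x_j$ may repeat.

We call $(K,L)$ a *BLH pair* if every invariant subspace of every $\mathcal H_L\otimes\mathcal E$ is representable. An *Agler decomposition* is an identity

$$\frac1{K(x,y)}=Q(x)\big[I-\Phi(x)\Phi(y)^*\big]Q(y)^*,\qquad x,y\in X,\tag{1}$$

where $Q:X\to B(\mathcal G,\mathbb C)$ and $\Phi$ is a contractive multiplier of $\mathcal H_L$.

We call $(K,L)$ a *complete Pick pair* if every matrix function $W$ on a finite set $F\subset X$ with $LI-KWW^*\succeq0$ on $F$ extends to a contractive multiplier from vector-valued $\mathcal H_K$ to vector-valued $\mathcal H_L$. Square and rectangular matrices give the same notion, by padding with zeros.

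Now let $\Omega\subset\mathbb C^d$ be a complete Reinhardt domain, for instance the ball, and let

$$L(z,w)=\sum_{\alpha\in\mathbb Z_+^d}\ell_\alpha z^\alpha\bar w^\alpha,\qquad \ell_0=1,\quad \ell_\alpha>0,\tag{2}$$

be a kernel on $\Omega$. Let $\sum a_\alpha z^\alpha\bar w^\alpha$ be its formal reciprocal. A commuting tuple $T$ is a *$1/L$-contraction* if $\sum a_\alpha T^\alpha T^{*\alpha}$ converges strongly to a positive operator $\Delta_T^2$. It is *pure* if $\sum\ell_\alpha T^\alpha\Delta_T^2T^{*\alpha}=I$, which is automatic for nilpotent $T$. For pure $T$, the map

$$V_Tf=\sum_\alpha\ell_\alpha z^\alpha\otimes\Delta_TT^{*\alpha}f$$

is an isometry into $\mathcal H_L\otimes\overline{\operatorname{ran}}\,\Delta_T$. A *characteristic function of $T$ through $K$* is a multiplier $\Theta$ from some $\mathcal H_K\otimes\mathcal F$ with $M_\Theta M_\Theta^*=I-V_TV_T^*$. One exists exactly when $\ker V_T^*$ is representable.

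### 1.2 Previous results

This notion of characteristic function is due to Bhattacharyya and Jindal [1, 2]. They constructed one for unitarily invariant kernels when $K$ is a complete Pick factor of $L$. The BLH theorem for a complete Pick factor is due to Clouâtre, Hartz and Schillo [3]. The best characterizations known to us are the following.

**Gu, Luo, Tsikalas and Zhou** [6, Theorems 1.4 and 1.5] treat diagonal $K,L$ on the ball. They call the pair *admissible* if $K$ has no zeros, $M_z$ is bounded on both spaces, $M_z$ on $\mathcal H_L$ is a $1/L$-contraction, and $L(z,w)/\|L_w\|\to0$ as $|w|\to1$. For such pairs, all pure $1/L$-contractions have characteristic functions if and only if $(K,L)$ is a BLH pair. They obtain the equivalence with (1) for *strongly admissible* pairs. This requires, among other things, that $1/K$ continue analytically past the closed ball and that $L(z,w)/L(r_nz,r_nw)\succeq0$ for a sequence $r_n\uparrow1$.

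**Luo, McCullough and Tsikalas** [8, Theorem 1.2] prove that the BLH property, (1), a Leech-type property and a dilation property are equivalent for *strongly regular* pairs of holomorphic kernels. Strong regularity includes density of the polynomials, polynomial convexity of $\overline\Omega$, a spectral condition, analytic continuation of $1/K$ past $\overline\Omega$, and an exhaustion with a dilation property. They state that the implication from the complete Pick property to the BLH property is open for general pairs.

**Shimorin** [13, Theorem 1.3] proved that $(K,L)$ is a complete Pick pair if

$$K=(1-g)s,\qquad L=g's,\qquad g,g'\succeq0,\quad s\text{ a complete Pick kernel}.\tag{3}$$

**McCullough and Tsikalas** [9, Theorem 1.4] proved the converse for diagonal holomorphic pairs. For general complete Pick pairs they showed that scalar-valued test subspaces are representable.

### 1.3 New results

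**Theorem 1.** *Let $L$ be as in (2) and let $K$ be any holomorphic kernel on $\Omega$. The following are equivalent.*

1. *Every pure $1/L$-contraction has a characteristic function through $K$.*
2. *Every nilpotent $1/L$-contraction on a finite-dimensional space has one.*
3. *$(K,L)$ is a BLH pair.*
4. *$K$ has no zeros, and (1) holds with $Q$ holomorphic.*

*Suppose also that $K$ is diagonal with $K(0,0)=1$, and let $\sum h_\alpha z^\alpha\bar w^\alpha$ be its formal reciprocal. Put $I_\pm=\{\alpha:\pm h_\alpha>0\}$. Then these conditions are equivalent to the following one.*

5. *There are real numbers $c_{\alpha\beta}$ ($\alpha\in I_+$, $\beta\in I_-$), zero unless $\alpha\le\beta$ coordinatewise, such that $\sum_\alpha\sqrt{h_\alpha}\,c_{\alpha\beta}=\sqrt{-h_\beta}$ for each $\beta\in I_-$, and each of the finite matrices*
$$C_\gamma=\Big[c_{\alpha\beta}\sqrt{\ell_{\gamma-\beta}/\ell_{\gamma-\alpha}}\Big]_{\alpha\in I_+,\ \beta\in I_-,\ \alpha,\beta\le\gamma},\qquad\gamma\in\mathbb Z_+^d,$$
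*is a contraction.*

If $M_z$ is bounded on $\mathcal H_L$, as is assumed throughout [6], then $\ell_\alpha>0$ is automatic and "invariant" means "shift-invariant" (see Section 4). So Theorem 1 contains both main theorems of [6] and drops every admissibility condition. For example, it covers bounded $L$, which are never admissible. It also covers $K=(1-\langle z,w\rangle)^{-\rho}$ with $0<\rho<1$, and $K$ the Dirichlet kernel, for which no pair is strongly admissible or strongly regular.

For the next result, join $x,y\in X$ when $L(x,y)\neq0$, and call $L$ *connected* if the resulting graph is connected.

**Theorem 2.** *Let $K,L$ be kernels on any set $X$, with $L$ connected. The following are equivalent.*

- *(a) $(K,L)$ is a BLH pair.*
- *(b) Every test subspace is representable.*
- *(c) $K$ has no zeros, and whenever $A:X\to B(\mathcal G,\mathbb C^r)$ and $B:X\to B(\mathcal F,\mathbb C^r)$ satisfy $K(AA^*-BB^*)\succeq0$, there is a contractive multiplier $\Phi$ of $\mathcal H_L$ with $B=A\Phi$.*
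- *(d) $K$ has no zeros, and (1) holds.*

*For arbitrary $L$, (a) and (b) are equivalent, and they hold if and only if (d) holds on each connected component.*

Condition (c) is the global form of the Leech-type property of [8].

**Theorem 3.** *Let $(K,L)$ be a complete Pick pair on any set. Then $(K,L)$ is a BLH pair. If $L(\cdot,y)$ has no zeros for some point $y$, then the factorization (3) holds.*

Thus (3) characterizes the complete Pick property whenever $L$ is normalized at a point.

**Remark.** In [8], BLH pairs are defined using $\operatorname{Mult}(\mathcal H_K)$-invariant subspaces. For the regular pairs of [8] the two notions of invariance coincide by definition. Theorem 3 gives the property of [8] whenever $\operatorname{Mult}(\mathcal H_K)$-invariant subspaces are $\operatorname{Mult}(\mathcal H_L)$-invariant, a hypothesis also used there. It cannot simply be omitted. The pair $K=1+z\bar w$, $L=(1-z\bar w)^{-1}$ satisfies (3) with $s=L$. Here $\operatorname{Mult}(\mathcal H_K)=\mathbb C$, and the subspace of constants is not representable.

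Finally, vector-valued subspaces are really needed.

**Theorem 4.** *There are diagonal kernels $K,L$ on the unit disc, with $\mathcal H_L=H^2$ up to an equivalent norm, such that every invariant subspace of $\mathcal H_L$ is representable but some invariant subspace of $\mathcal H_L\otimes\mathbb C^2$ is not. Thus every pure $1/L$-contraction with $\operatorname{rank}\Delta_T=1$ has a characteristic function through $K$, but not every pure $1/L$-contraction does.*

In place of the dilation theory of [8] we use finite-dimensional duality. This approach to interpolation goes back to Sarason [12], and our Lemma 5 is modelled on its use with families of invariant subspaces in [4, 7, 11]. Theorem 3 also uses Parrott's lemma, as Shimorin did, but inside an induction on tangential problems.

## 2. A factorization theorem for arbitrary kernels

Let $L_{\mathcal M}$ denote the operator-valued reproducing kernel of $\mathcal M$. A function $\Theta$ is a contractive multiplier from $\mathcal H_K\otimes\mathcal F$ to $\mathcal H_L\otimes\mathcal E$ if and only if $LI-K\Theta\Theta^*\succeq0$. In that case $M_\Theta^*(L_x\otimes u)=K_x\otimes\Theta(x)^*u$. We use two standard consequences.

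**(F1)** $M_\Theta M_\Theta^*=P_{\mathcal M}$ if and only if $L_{\mathcal M}=K\Theta\Theta^*$. Hence $\mathcal M$ is representable if and only if $L_{\mathcal M}=KG$ for some $G\succeq0$.

**(F2)** If $\mathcal M$ is invariant and $\Phi$ is a contractive multiplier of $\mathcal H_L$, then $L_{\mathcal M}\otimes(I-\Phi\Phi^*)\succeq0$. Indeed, the matrix entries of $\Phi$ are multipliers, so $I_{\mathcal E}\otimes\Phi$ multiplies $\mathcal M\otimes\mathcal F$ contractively into $\mathcal M\otimes\mathcal G$.

Let $\mathfrak A$ be a unital algebra of operators on a finite-dimensional Hilbert space $H$. Below, operators are tacitly tensored with the identity of $\mathbb C^n$. An element $\xi\in H^q\otimes\mathbb C^n$ can be read as $q$ vectors $\xi_1,\dots,\xi_q\in H\otimes\mathbb C^n$, or as $n$ vectors in $H^q$. Call $\xi$ *full* if these $n$ vectors span $H^q$. Put

$$\mathcal R_\xi=\mathfrak A\xi_1+\dots+\mathfrak A\xi_q\subset H\otimes\mathbb C^n.$$

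We write $P^{(q)}$ for the direct sum of $q$ copies of $P$.

**Lemma 5.** *Let $\mathbf A:H^p\to H'$ and $\mathbf B:H^q\to H'$ be linear maps into a Hilbert space. Suppose that for every $n$ and every full $\xi\in H^q\otimes\mathbb C^n$, the projection $P$ onto $\mathcal R_\xi$ satisfies*

$$\mathbf AP^{(p)}\mathbf A^*\ge\mathbf BP^{(q)}\mathbf B^*.\tag{4}$$

*Then $\mathbf B=\mathbf AC$ for some contraction $C\in M_{p,q}(\mathfrak A)$.*

*Proof.* Let $\mathcal S=\{C\in M_{p,q}(\mathfrak A):\mathbf AC=\mathbf B\}$. We first show:

$$\text{for each full }\xi\text{ there is }C\in\mathcal S\text{ with }\|C\xi\|\le\|\xi\|.\tag{5}$$

By (4) and Douglas' lemma [5], $\mathbf BP^{(q)}=\mathbf AP^{(p)}D$ for a contraction $D$. Since $P^{(q)}\xi=\xi$, the vector $\zeta=P^{(p)}D\xi$ satisfies $\mathbf A\zeta=\mathbf B\xi$ and $\|\zeta\|\le\|\xi\|$. Its $p$ components lie in $\mathcal R_\xi$, so $\zeta=C\xi$ for some $C\in M_{p,q}(\mathfrak A)$. Then $(\mathbf AC-\mathbf B)\xi=0$, and fullness gives $\mathbf AC=\mathbf B$. This proves (5).

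In particular, $\mathcal S$ is a nonempty affine space. Let $\rho=\min_{C\in\mathcal S}\|C\|$; we may assume $\rho>0$. By Hahn–Banach, some functional $\omega$ of norm one on $B(H^q,H^p)$ is identically $\rho$ on $\mathcal S$. Trace duality and the singular value decomposition give $\omega(C)=\langle C\xi,\eta\rangle$ with unit vectors $\xi\in H^q\otimes\mathbb C^n$ and $\eta\in H^p\otimes\mathbb C^n$.

Fix a full unit vector $\xi_0\in H^q\otimes\mathbb C^{n_0}$. For $\varepsilon>0$, the vector $\xi\oplus\varepsilon\xi_0\in H^q\otimes\mathbb C^{n+n_0}$ is full. So (5) gives $C\in\mathcal S$ with

$$\rho=\omega(C)\le\|C\xi\|\le\|C(\xi\oplus\varepsilon\xi_0)\|\le\sqrt{1+\varepsilon^2}.$$

Hence $\rho\le1$. ∎

**Proposition 6.** *Let $L$ be a kernel on $X$, and let $A:X\to B(\mathcal G,\mathbb C^r)$ and $B:X\to B(\mathcal F,\mathbb C^r)$ be any functions. If $L_{\mathcal M}\otimes(AA^*-BB^*)\succeq0$ for every test subspace $\mathcal M$, then $B=A\Phi$ for a contractive multiplier $\Phi$ of $\mathcal H_L$.*

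*Proof.* Fix a finite set $F\subset X$. The ranges of $A(x)^*$ and of $B(x)^*$, for $x\in F$, span finite-dimensional spaces. So while working on $F$ we may take $\mathcal G=\mathbb C^p$ and $\mathcal F=\mathbb C^q$. Let $H$ be the space on $F$ with kernel $L|_{F\times F}$, and let $\mathfrak A=\operatorname{Mult}(H)$. Let $\mathbf A,\mathbf B$ be pointwise multiplication by $A,B$, with values in $H'=\ell^2(F,\mathbb C^r)$.

We claim that for full $\xi$,

$$\mathcal R_\xi=\{f\in H\otimes\mathbb C^n:\ f(x)\in\operatorname{span}\{\xi_1(x),\dots,\xi_q(x)\}\text{ for all }x\in F\}.$$

The inclusion $\subset$ is clear. Conversely, suppose $f=\sum\varphi_j\xi_j\in H\otimes\mathbb C^n$ for some scalar functions $\varphi_j$ on $F$. The row $(\varphi_j)$ multiplies a spanning set of $H^q$ into $H$, so each $\varphi_j$ lies in $\mathfrak A$. This proves the claim.

The same pointwise conditions define a test subspace $\mathcal M\subset\mathcal H_L\otimes\mathbb C^n$. Restriction to $F$ identifies $\operatorname{span}\{L_x:x\in F\}$ unitarily with $H$, and $\mathcal M^\perp$ with $\mathcal R_\xi^\perp$. So the kernel of $\mathcal R_\xi$ is $L_{\mathcal M}|_{F\times F}$. The difference of the two sides of (4) is therefore the block matrix of $L_{\mathcal M}\otimes(AA^*-BB^*)$ on $F$, which is positive.

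Lemma 5 now gives a function $\Phi_F:F\to B(\mathcal F,\mathcal G)$ with $B=A\Phi_F$ on $F$ and

$$\Big\|\sum_{x\in F}L_x\otimes\Phi_F(x)^*u_x\Big\|\le\Big\|\sum_{x\in F}L_x\otimes u_x\Big\|\qquad(u_x\in\mathcal G).$$

In particular $\|\Phi_F(x)\|\le1$. Extend $\Phi_F$ by zero. By Tychonoff's theorem, the net $(\Phi_F)$ has a cluster point $\Phi$ in the pointwise weak operator topology. Both the equation and the inequality pass to $\Phi$. ∎

## 3. Proof of Theorem 2

**(a)⇒(b).** Test subspaces are invariant.

**(b)⇒(c).** Let $x\ne y$. Take a shortest path $x=x_0,x_1,\dots,x_{m+1}=y$ in the graph of $L$, so that $L(x_i,x_j)=0$ for $|i-j|\ge2$. Let $\mathcal M\subset\mathcal H_L$ consist of the functions vanishing at $x_1,\dots,x_m$. Then

$$f=P_{\mathcal M}L_y=\sum_{j=1}^{m+1}c_jL_{x_j},\qquad c_{m+1}=1.$$

If $j$ is the least index with $c_j\neq0$, then $f(x_{j-1})=c_jL(x_{j-1},x_j)\ne0$. Since $f\in\mathcal M$, this forces $j=1$. Thus $L_{\mathcal M}(x,y)=f(x)\ne0$, and (F1) gives $K(x,y)\neq0$.

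Now let $A,B$ be as in (c). For every test subspace $\mathcal M$,

$$L_{\mathcal M}\otimes(AA^*-BB^*)=(L_{\mathcal M}/K)\otimes K(AA^*-BB^*)\succeq0.$$

Proposition 6 supplies $\Phi$.

**(c)⇒(d).** Put $h=1/K$. It suffices to find $U\succeq0$ with $U-h\succeq0$. Indeed, we can then write $U=AA^*$ and $U-h=BB^*$. Since $K(AA^*-BB^*)=1\succeq0$, (c) gives $B=A\Phi$, and (1) holds with $Q=A$.

Fix $x_0\in X$. For a scalar contractive multiplier $\psi$, the $2\times2$ minors of $L(1-\psi\psi^*)$ give

$$|L(x,y)|^2(1-|\psi(x)|)^2\le L(x,x)L(y,y)(1-|\psi(y)|^2).$$

By induction along paths, there are constants $\rho_x<1$, independent of $\psi$, such that $\psi(x_0)=0$ implies $|\psi(x)|\le\rho_x$. Passing to matrix entries, $\|\Psi(x)\|\le\rho_x$ for every contractive multiplier $\Psi$ of $\mathcal H_L$ with $\Psi(x_0)=0$.

Let $F$ be finite. Write the Hermitian matrix $h|_{F\times F}$ as $A_FA_F^*-B_FB_F^*$, and extend $A_F,B_F$ by zero. By (c), $B_F=A_F\Phi$ for a contractive multiplier $\Phi$. For $0<t<1$ put

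$$W=t\Phi(x_0),\qquad R=(I-t\Phi W^*)(I-WW^*)^{-1/2},\qquad\Psi=R^{-1}(t\Phi-W)(I-W^*W)^{-1/2}.$$

Expanding gives the usual Möbius identity

$$I-t^2\Phi(x)\Phi(y)^*=R(x)\big[I-\Psi(x)\Psi(y)^*\big]R(y)^*.$$

So $\Psi$ is a contractive multiplier, and $\Psi(x_0)=0$.

Set $h_t=A_F(I-t^2\Phi\Phi^*)A_F^*$ and $U_t=(A_FR)(A_FR)^*$. The identity shows that $U_t-h_t\succeq0$ and $(1-\rho_x^2)U_t(x,x)\le h_t(x,x)$. As $t\to1$, we have $h_t\to h$ on $F\times F$. A cluster point of $(U_t)$ is therefore a matrix $U_F$ on $F$ with

$$U_F\succeq0,\qquad U_F-h\succeq0,\qquad U_F(x,x)\le h(x,x)/(1-\rho_x^2).$$

The bound does not depend on $F$, so Tychonoff's theorem gives $U$ on $X$.

**(d)⇒(a).** This is the known easy direction (compare [3, 8]). Conjugating the kernel in (F2) by $I\otimes Q$ gives $L_{\mathcal M}/K\succeq0$, and (F1) applies.

**Disconnected $L$.** The space $\mathcal H_L$ is the orthogonal sum of the spaces on the components, and the multipliers of each summand extend by zero. So every invariant subspace is a direct sum of invariant subspaces over the components, and its kernel is block diagonal. By (F1), it is representable if and only if each summand is representable with respect to the restriction of $K$. Hence each of (a) and (b) holds if and only if it holds on every component. ∎

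## 4. Proof of Theorem 1

Since $L(z,0)=1$, the kernel $L$ is connected, and 4⇒3 follows from Theorem 2. The implication 1⇒2 is trivial.

**3⇒1.** The rotations $f\mapsto f(e^{i\theta}\,\cdot)$ are unitary on $\mathcal H_L$. So the Fejér means of a multiplier $\varphi$ are polynomial multipliers of norm at most $\|M_\varphi\|$. They converge to $\varphi$ pointwise, hence in the weak operator topology. Thus a subspace is invariant as soon as it is invariant under all polynomial multipliers.

We have $V_T^*(z^\alpha\otimes v)=T^\alpha\Delta_Tv$, so $V_T^*M_p=p(T)V_T^*$ for every polynomial multiplier $p$. Hence $\ker V_T^*$ is invariant, and so representable.

**2⇒4.** Let $H_m\subset\mathcal H_L$ be the space of polynomials of degree at most $m$. Let $\pi_m$ denote Taylor truncation to that degree. The operators $Z_jf=\pi_m(z_jf)$ form a commuting nilpotent tuple on $H_m$. We have $Z^{*\alpha}z^\gamma=(\ell_{\gamma-\alpha}/\ell_\gamma)z^{\gamma-\alpha}$ for $\alpha\le\gamma$, and $Z^{*\alpha}z^\gamma=0$ otherwise. It follows that

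$$\sum_\alpha a_\alpha Z^\alpha Z^{*\alpha}=\pi_0,\qquad f=\sum_\alpha\ell_\alpha z^\alpha(Z^{*\alpha}f)(0)\quad(f\in H_m).\tag{6}$$

*Step 1: nilpotent models.* This is the model computation of [6], applied to $Z$. Let $\mathcal N\subset H_m\otimes\mathbb C^n$ be $Z^*$-invariant, and define $T$ by $T_j^*=Z_j^*|_{\mathcal N}$. Let $E:\mathcal N\to\mathbb C^n$ be evaluation at $0$, with range $\mathcal E_0$.

By (6), $\mathcal N\subset\mathcal H_L\otimes\mathcal E_0$, and $T$ is a nilpotent $1/L$-contraction with $\Delta_T^2=E^*E$. Write $E=W\Delta_T$ with $W:\operatorname{ran}\Delta_T\to\mathcal E_0$ unitary. Then (6) gives $(I\otimes W)V_Tf=f$ for $f\in\mathcal N$. By condition 2, $(\mathcal H_L\otimes\mathcal E_0)\ominus\mathcal N$ is representable.

*Step 2: $K$ has no zeros and divides $L$.* For $\varepsilon>0$ take

$$\mathcal N=\operatorname{span}\{(0,1),(\varepsilon,z_1)\}\subset H_1\otimes\mathbb C^2.$$

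This space is $Z^*$-invariant, and $\mathcal E_0=\mathbb C^2$. The two spanning vectors are orthogonal, so the $(1,1)$ entry of the kernel of $\mathcal N^\perp$ is $L-c$, where $c=\varepsilon^2/(\varepsilon^2+\|z_1\|^2)$.

By Step 1 and (F1), for every $c\in(0,1)$ we have $L-c=KG_c$ with $G_c\succeq0$. Subtracting two such identities shows that $K$ has no zeros. Letting $c\to0$ and $c\to1$ shows that $L/K$ and $(L-1)/K$ are positive semidefinite. They are holomorphic, so there are holomorphic rows $A:\Omega\to B(\mathcal G,\mathbb C)$ and $B:\Omega\to B(\mathcal F,\mathbb C)$ with

$$L/K=AA^*,\qquad(L-1)/K=BB^*,\qquad 1/K=AA^*-BB^*.$$

Since $L/K\succeq0$, the summand $\mathcal H_L\otimes\mathcal E_0^\perp$ omitted in Step 1 is representable too. So $\mathcal N^\perp\subset\mathcal H_L\otimes\mathbb C^n$ is representable for every $\mathcal N$ in Step 1.

*Step 3: solving $B=A\Phi$ to order $m$.* Fix $m$. Choose orthonormal bases of $\mathcal G$ and $\mathcal F$ so that all entries of $A$ and $B$ other than $A_1,\dots,A_p$ and $B_1,\dots,B_q$ are annihilated by $\pi_m$. Define $\mathbf A:H_m^p\to H_m$ by $\mathbf A(f_i)=\pi_m(\sum A_if_i)$, and define $\mathbf B$ similarly.

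Let $\mathcal R\subset H_m\otimes\mathbb C^n$ be $Z$-invariant, with projection $P$ and orthonormal basis $(g_k)$. By Step 2, $\mathcal M=\mathcal R\oplus(H_m^\perp\otimes\mathbb C^n)$ is representable. Thus $L_{\mathcal M}(AA^*-BB^*)\succeq0$.

A holomorphic positive semidefinite kernel has a positive semidefinite matrix of Taylor coefficients. So it remains positive after truncation to degree at most $m$ in each of $z$ and $\bar w$. Here the truncation is

$$\sum_{i,k}\pi_m(A_ig_k)\,\pi_m(A_ig_k)^*-\sum_{j,k}\pi_m(B_jg_k)\,\pi_m(B_jg_k)^*,$$

and its positivity is exactly (4).

Apply Lemma 5 with $\mathfrak A=\mathbb C[Z]$. We obtain a $B(\mathcal F,\mathcal G)$-valued polynomial $\Phi_m$ such that $\pi_m(A\Phi_m-B)=0$ and

$$D_mf=\pi_m(\Phi_m\pi_mf)$$

defines a contraction $\mathcal H_L\otimes\mathcal F\to\mathcal H_L\otimes\mathcal G$.

*Step 4: the limit.* Let $D$ be a weak operator cluster point of $(D_m)$, and put $\Phi(z)v=(D(1\otimes v))(z)$. Along a subnet, each Taylor coefficient of $\Phi_m$ converges weakly to that of $\Phi$. Comparing coefficients gives $D(z^\alpha\otimes v)=z^\alpha\Phi v$ and $A\Phi=B$. By density of the polynomials, $D=M_\Phi$. Thus (1) holds with $Q=A$.

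**4⇔5.** For numbers $c_{\alpha\beta}$ that vanish unless $\alpha\le\beta$, let $\Phi_c(z)=[c_{\alpha\beta}z^{\beta-\alpha}]$. Grade $\mathcal H_L\otimes\ell^2(I_\pm)$ by giving $z^\nu\otimes e_\alpha$ the degree $\nu+\alpha$. The part of degree $\gamma$ has the orthonormal basis $\sqrt{\ell_{\gamma-\alpha}}\,z^{\gamma-\alpha}\otimes e_\alpha$, where $\alpha\in I_\pm$ and $\alpha\le\gamma$. In these bases, multiplication by $\Phi_c$ is $\bigoplus_\gamma C_\gamma$. So $\Phi_c$ is a contractive multiplier if and only if every $C_\gamma$ is a contraction.

Now let

$$A(z)=(\sqrt{h_\alpha}\,z^\alpha)_{\alpha\in I_+},\qquad B(z)=(\sqrt{-h_\beta}\,z^\beta)_{\beta\in I_-}.$$

The linear equations in condition 5 say that $B=A\Phi_c$.

Assume condition 4. The Taylor series of $1/K$ converges absolutely on $\Omega\times\Omega$, and $1/K=AA^*-BB^*$ there. Theorem 2(c) gives a contractive multiplier $\Phi$ with $B=A\Phi$. For $\tau\in\mathbb T^d$ let $U_\pm(\tau)=\operatorname{diag}(\tau^\alpha)_{\alpha\in I_\pm}$. Then $U_+(\tau)\Phi(\tau z)U_-(\tau)^*$ is another contractive solution. Its average over $\mathbb T^d$ is a contractive solution of the form $\Phi_c$. Replacing $c$ by its real part gives condition 5.

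Conversely, assume condition 5. Near the origin $A$ and $B$ converge, and $1/K=A(I-\Phi_c\Phi_c^*)A^*$. Apply (F2) to $\mathcal H_L$ and to $\{f:f(0)=0\}$. This shows that $G=L/K$ and $G'=(L-1)/K$ are positive semidefinite near the origin. Being diagonal, they have nonnegative coefficients.

The kernel $K$ has nonnegative coefficients and constant term $1$. So the identities $KG=L$ and $KG'=L-1$ bound the $\alpha$-th coefficients of $G$ and $G'$ by $\ell_\alpha$. Since $1/K=G-G'$, we get $|h_\alpha|\le\ell_\alpha$. Hence $A$ and $B$ converge on $\Omega$, and $K(AA^*-BB^*)=1$ on $\Omega\times\Omega$. This gives condition 4. ∎

## 5. Proof of Theorem 3

Throughout this section $(K,L)$ is a complete Pick pair. The main step is to show that tangential problems are then solvable.

**Lemma 7.** *Let $x_1,\dots,x_m\in X$, with repetitions allowed, and let $u_j\in\mathbb C^n$ and $v_j\in\mathbb C^{n'}$. Suppose that*

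$$\Big\|\sum c_jK_{x_j}\otimes v_j\Big\|\le\Big\|\sum c_jL_{x_j}\otimes u_j\Big\|\qquad(c\in\mathbb C^m).$$

*Then there is a contractive multiplier $\Theta:\mathcal H_K\otimes\mathbb C^{n'}\to\mathcal H_L\otimes\mathbb C^n$ with $\Theta(x_j)^*u_j=v_j$ for all $j$.*

*Proof.* A *datum* on a finite set $F$ consists of subspaces $\mathcal E_x\subset\mathbb C^n$, for $x\in F$, and a contraction

$$R:\mathcal N=\sum_{x\in F}L_x\otimes\mathcal E_x\longrightarrow\mathcal H_K\otimes\mathbb C^{n'},\qquad R(L_x\otimes\mathcal E_x)\subset K_x\otimes\mathbb C^{n'}.$$

A *solution* is a contractive multiplier $\Theta$ with $M_\Theta^*|_{\mathcal N}=R$. The hypothesis defines a datum, so it suffices to show that every datum has a solution. We use induction on $|F|$, the empty case being trivial.

Given a datum on $F$, pick $y\in F$. By induction, its restriction to $F\setminus\{y\}$ has a solution $\Theta_0$. Let $\mathcal N'=\mathcal N+L_y\otimes\mathbb C^n$, and let $\Pi$ be the projection onto $(K_y\otimes\mathbb C^{n'})^\perp$. The contraction $R_0=\Pi M_{\Theta_0}^*|_{\mathcal N'}$ vanishes on $L_y\otimes\mathbb C^n$. It agrees with $\Pi R$ on each $L_x\otimes\mathcal E_x$: for $x\ne y$ by the choice of $\Theta_0$, and for $x=y$ because both vanish.

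Thus $R$ and $R_0$ are a compatible contractive column and row of a $2\times2$ operator matrix. By Parrott's lemma [10], there is a contraction $R'$ on $\mathcal N'$ with $R'|_{\mathcal N}=R$ and $\Pi R'=R_0$. The second equality gives $R'(L_y\otimes\mathbb C^n)\subset K_y\otimes\mathbb C^{n'}$. So $R'$ is a datum on the *same* set $F$ that extends $R$ and has $\mathcal E_y=\mathbb C^n$.

Repeat this step at each point of $F$. Each time, the induction hypothesis is used only on a set of $|F|-1$ points. We reach a datum with $\mathcal E_x=\mathbb C^n$ for all $x\in F$. It has the form $L_x\otimes u\mapsto K_x\otimes W(x)^*u$, and its contractivity says that $LI-KWW^*\succeq0$ on $F$. The complete Pick property gives a solution. ∎

**The BLH property.** Let $\mathcal M\subset\mathcal H_L\otimes\mathbb C^n$ be a test subspace. We show by induction on $|F|$ that, for each finite $F$, there is a matrix function $W$ on $F$ with $L_{\mathcal M}=KWW^*$ on $F\times F$. The empty case is trivial.

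Given such a $W$, for $u_x\in\mathbb C^n$ and $\nu\in\mathcal M^\perp$ we have

$$\Big\|\sum_{x\in F}K_x\otimes W(x)^*u_x\Big\|=\Big\|P_{\mathcal M}\sum_{x\in F}L_x\otimes u_x\Big\|\le\Big\|\nu+\sum_{x\in F}L_x\otimes u_x\Big\|.$$

The space $\mathcal M^\perp$ is spanned by finitely many vectors $L_{x_j}\otimes v_j$. So Lemma 7 gives a contractive multiplier $\Theta$ that extends $W$ and satisfies $M_\Theta^*\mathcal M^\perp=0$. Then $D=L_{\mathcal M}-K\Theta\Theta^*$ is positive semidefinite and vanishes on $F\times F$.

For $y\notin F$, the only block of $D$ on $F\cup\{y\}$ that can be nonzero is therefore $D(y,y)$. Append to $\Theta$ a block equal to $(D(y,y)/K(y,y))^{1/2}$ at $y$ and to $0$ on $F$. This completes the induction.

The matrices $WW^*$ have the fixed diagonal blocks $L_{\mathcal M}(x,x)/K(x,x)$. Tychonoff's theorem therefore gives $L_{\mathcal M}=KG$ on $X$ with $G\succeq0$. So every test subspace is representable, and $(K,L)$ is a BLH pair by Theorem 2.

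**The factorization.** Put $K^y(x,x')=K(x,x')-K(x,y)K(y,x')/K(y,y)$, and define $L^y$ likewise. The next proposition needs no assumption on zeros. Families of kernels of this kind are studied in [9] under the name *Shimorin certificates*.

**Proposition 8.** *For each $y\in X$ there is $p\succeq0$ on $X$ with $pK-K^y\succeq0$ and $L^y-pL\succeq0$.*

*Proof.* The second inequality forces $p(x,x)\le1$. By Tychonoff's theorem, it therefore suffices to find $p$ on each finite set $F$. In the real space of pairs of Hermitian matrices on $F$, consider the convex cone

$$\mathcal C=\{(pK-U,\ pL+V):p,U,V\succeq0\},$$

where products are entrywise. It is closed, because the second coordinate bounds $p$ and $V$, and then the first bounds $U$. We must show that $(K^y,L^y)\in\mathcal C$.

Suppose not, and write $\Sigma(M)$ for the sum of the entries of $M$. There are Hermitian matrices $Y,Y'$ such that the functional $(M,M')\mapsto\Sigma(Y'M')-\Sigma(YM)$ is nonnegative on $\mathcal C$, while

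$$\Sigma(Y'L^y)<\Sigma(YK^y).\tag{7}$$

Varying $U$, $V$ and $p$ separately gives $Y\succeq0$, $Y'\succeq0$ and $Y'L-YK\succeq0$.

Write $Y'(x,x')=\langle u_{x'},u_x\rangle$ and $Y(x,x')=\langle v_{x'},v_x\rangle$ with $u_x,v_x\in\mathbb C^n$. Then $Y'L-YK\succeq0$ is the hypothesis of Lemma 7. The resulting contraction $M_\Theta^*$ maps $\xi=\sum L_x\otimes u_x$ to $\eta=\sum K_x\otimes v_x$. It also maps $L_y\otimes\mathbb C^n$ into $K_y\otimes\mathbb C^n$. Hence

$$\Sigma(YK^y)=\operatorname{dist}(\eta,K_y\otimes\mathbb C^n)^2\le\operatorname{dist}(\xi,L_y\otimes\mathbb C^n)^2=\Sigma(Y'L^y),$$

contradicting (7). ∎

Now suppose $L(\cdot,y)$ has no zeros. Then $L$ is connected, so $K$ has no zeros by Theorem 2. Thus $\kappa=K-K^y$ is a zero-free kernel of rank one, and $1/\kappa\succeq0$.

With $p$ from Proposition 8, we have $p(x,x)\le L^y(x,x)/L(x,x)<1$. So $s=\kappa/(1-p)$ is a rescaling of $1/(1-p)$, and is a complete Pick kernel. Finally,

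$$1-\frac Ks=\frac{pK-K^y}{\kappa}\succeq0,\qquad\frac Ls=\frac{(L-L^y)+(L^y-pL)}{\kappa}\succeq0.$$

This is (3), and Theorem 3 is proved. ∎

## 6. Proof of Theorem 4

Let $t=0.99$ and $(\lambda_0,\dots,\lambda_4)=(1,1,2,3,3)$. Put

$$h(x)=\sum h_ix^i=1-tx+t^2x^2-2t^3x^3.$$

Then $1/h=(1+tx)/(1-t^3x^3-2t^4x^4)$ has nonnegative coefficients. So for $0<\delta\le1/2$ we may define kernels on the disc by

$$K(z,w)=\frac1{h(\delta z\bar w)},\qquad L(z,w)=\sum_{n=0}^4\lambda_n(\delta z\bar w)^n+3\delta^4\sum_{n\ge5}(z\bar w)^n.$$

Clearly $\mathcal H_L=H^2$ with an equivalent norm. Let $S=\sqrt\delta\,M_z$. By (F1), an invariant subspace $\mathcal M$ with projection $P$ is representable if and only if the operator

$$\sum_ih_iS^iPS^{*i}\tag{8}$$

is positive. This operator is self-adjoint, with range in $\mathcal M$.

**A subspace that is not representable.** Let $\mathcal M=\{(f,Sf):f\in\mathcal H_L\}$. The vectors $g_n=(S^n1,S^{n+1}1)$ form an orthogonal basis of $\mathcal M$, and $Sg_n=g_{n+1}$. The numbers $\mu_n=\|g_n\|^{-2}$ are $\frac12,\frac23,\frac65,\frac32$ for $n=0,1,2,3$. The quadratic form of (8) at $g_3$ is $\mu_3^{-2}$ times

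$$\sum_{i=0}^3h_i\mu_{3-i}=\tfrac32-\tfrac65t+\tfrac23t^2-t^3=-0.004899.$$

So $\mathcal M$ is not representable, for any $\delta$.

**Scalar subspaces are representable for small $\delta$.** First note that

$$\sum_{i=0}^rh_i\lambda_{n-i}>0\qquad(0\le r\le n\le4).\tag{9}$$

It suffices to check the sums that end in a negative term. These are $1-t$, $2-t$, $3-2t$, $3-3t$, $(1-t)(3+t+2t^2)$ and $(1-t)(3+2t^2)$.

Identify $\mathcal H_L$ with $\ell^2$ through the normalized monomials $e_n$, and let $E=\operatorname{span}\{e_0,\dots,e_4\}$. Define $Ne_n=\sqrt{\lambda_n/\lambda_{n+1}}\,e_{n+1}$ for $n\le3$, and $Ne_n=0$ for $n\ge4$. Then $\|S-N\|=\sqrt\delta$.

Suppose the claim fails for a sequence $\delta_j\to0$. Then there are projections $P_j$ onto invariant subspaces, and unit vectors $f_j\in\operatorname{ran}P_j$ at which the form of (8) is negative. The space $E+P_jE+\mathbb Cf_j$ reduces both $P_j$ and $N$, and has dimension at most $11$. After passing to a subsequence, identify these spaces with a single space by unitaries that fix $E$. By compactness we obtain a projection $P$ with $N$-invariant range, and a unit vector $f\in\operatorname{ran}P$, such that

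$$\langle Df,f\rangle\le0,\qquad\text{where }D=\sum_ih_iN^iPN^{*i}.$$

We show that $D$ is positive definite on $\operatorname{ran}P$, which is a contradiction. If $PE=0$, then $D=P$. Otherwise let $a\le4$ be the least index with $Pe_a\ne0$. Applying powers of $N$ to $Pe_a$ shows that $e_{a+1},\dots,e_4\in\operatorname{ran}P$. So the compression of $P$ to $E$ is $\operatorname{diag}(0,\dots,0,\theta,1,\dots,1)$, with $\theta\in(0,1]$ in position $a$.

It follows that, for $a<n\le4$, the vector $e_n$ is an eigenvector of $D$ with eigenvalue

$$\lambda_n^{-1}\Big(\sum_{i<n-a}h_i\lambda_{n-i}+\theta h_{n-a}\lambda_a\Big).$$

The bracket is a convex combination of two of the sums in (9), so it is positive. On the orthogonal complement of these vectors in $\operatorname{ran}P$, the operator $D$ is the identity. This gives the contradiction.

Finally, if $\operatorname{rank}\Delta_T=1$, then $\ker V_T^*$ is an invariant subspace of $\mathcal H_L$, so $T$ has a characteristic function through $K$. Since $(K,L)$ is not a BLH pair, Theorem 1 gives a nilpotent $1/L$-contraction that has none. ∎
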